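\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\DD}{\mathbf D([0,1])}
\newcommand{\eps}{\varepsilon}
\newcommand{\LRA}{\Longrightarrow}
\newcommand{\dd}{\mathsf d}
\renewcommand{\Re}{\operatorname{Re}}

\title[BMD principle without covariance assumptions]{The Breuer--Major--Donsker principle\\ without covariance assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
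\subjclass[2020]{60F17, 60G10, 60G15}
\keywords{Invariance principle; Breuer--Major theorem; tightness; Wiener chaos; odd functions}

\begin{document}

\begin{abstract}
Let $\varphi$ be centered and square integrable for the standard Gaussian measure. We prove that the central limit theorem for $\sum_{k\le n}\varphi(G_k)$ implies Donsker's invariance principle for \emph{every} stationary Gaussian sequence $(G_k)$ if and only if $\varphi$ is a polynomial or is not odd. For such functions the covariance assumption can therefore be deleted from the Breuer--Major--Donsker principle of Mansanarez, Poly and Zheng, and from its extensions by Milesis and Zheng and by Ben Hariz. Tightness is also automatic under every regularly varying normalization of positive index. For every other $\varphi$, for instance the sign function, we construct a non-deterministic Gaussian sequence for which the variances and the finite-dimensional distributions converge to those of a Brownian motion, but tightness fails. Its covariance can be made to decay at any prescribed rate slower than all powers.
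\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For i.i.d.\ summands, the central limit theorem (CLT) at scale $\sqrt n$ and Donsker's invariance principle \cite{Don51} hold under the same condition. For stationary sequences the second statement can be strictly stronger than the first; see \cite{VS00,GV14}. This paper determines the functions of a Gaussian sequence for which the two are always equivalent.

Throughout, $\G=(G_k)_{k\in\Z}$ is a centered stationary Gaussian sequence with covariance $\rho(k)=\E[G_0G_k]$ and $\rho(0)=1$. Let $\gamma$ be the standard Gaussian measure and $h_q=H_q/\sqrt{q!}$ the normalized Hermite polynomials. We fix a centered function
\[
\varphi=\sum_{q\ge d}a_qh_q\in L^2(\gamma),\qquad a_d\ne0,
\]
of Hermite rank $d\ge1$. Functions are identified up to null sets, so $\varphi$ is odd exactly when $a_q=0$ for all even $q$. Put
\[
S_n=\sum_{k=1}^n\varphi(G_k),\qquad \sigma_n=\|S_n\|_2,\qquad V_n(t)=\frac{S_{\lfloor nt\rfloor}}{\sqrt n},\quad t\in[0,1].
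\]
Following \cite{MPZ26}, we say that the \emph{Breuer--Major--Donsker (BMD) principle} holds if $V_n\LRA\sigma W$ in the Skorokhod space $\DD$ for some $\sigma\ge0$, where $W$ is a standard Brownian motion.

\begin{theorem}[\cite{BM83,MZ26,BH26}]\label{thm:known}
If $\rho\in\ell^d(\Z)$, then the BMD principle holds with $\sigma^2=\sum_{k\in\Z}\E[\varphi(G_0)\varphi(G_k)]$.
\end{theorem}

The convergence of the finite-dimensional distributions (f.d.d.) is the theorem of Breuer and Major \cite{BM83}. Tightness was obtained by Chambers and Slud \cite{CS89} and Ben Hariz \cite{BH02} under conditions on the Hermite coefficients, and by Nourdin and Nualart \cite{NN20} when $\varphi\in L^p(\gamma)$ for some $p>2$. Mansanarez, Poly and Zheng \cite[Theorems 1.3 and 1.4]{MPZ26} reached $\varphi\in L^2(\gamma)$ when $\G$, or one of its decimations, is non-deterministic. That restriction was removed by Milesis and Zheng \cite{MZ26} and by Ben Hariz \cite{BH26}. The latter paper also treats the remainder of the Hermite expansion when $\rho\in\ell^p(\Z)$ for some $p>d$.

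The hypothesis that remains is the summability of a power of $\rho$. The weakest conceivable substitute is the CLT itself. Chambers and Slud \cite{CS89} found functionals of a whole Gaussian path that satisfy the CLT but not the invariance principle. As explained in \cite[Remark 1.6(iv)]{MPZ26}, their mechanism already destroys the Brownian f.d.d.\ limit, and it gives no counterexample to tightness for summands $\varphi(G_k)$. We ask whether the CLT alone implies the BMD principle for such summands. The answer depends on the parity of $\varphi$.

\subsection{Main results}

\begin{definition}
The pair $(\varphi,\G)$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(A1)] $\varphi$ is not odd;
\item[(A2)] $\varphi$ is a polynomial;
\item[(A3)] $\rho\in\ell^p(\Z)$ for some $p<\infty$;
\item[(A4)] $\rho\ge0$.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) ask nothing of $\G$, not even ergodicity. Condition (A3) covers the setting of Theorem \ref{thm:known}.

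\begin{theorem}[\textsf{The CLT implies the BMD principle}]\label{thm:pos}
Let $(\varphi,\G)$ be admissible and $\sigma\ge0$. If $S_n/\sqrt n\LRA\mathcal N(0,\sigma^2)$, then $V_n\LRA\sigma W$ in $\DD$, and the variables $\sup_t|V_n(t)|^2$ are uniformly integrable.
\end{theorem}

Only a one-dimensional limit is assumed here, with no control of the variances. The second result shows that no function can be added to those in (A1) and (A2). It also shows that the power decay which implies (A3) cannot be replaced by any subpolynomial rate.

\begin{theorem}[\textsf{Failure of tightness}]\label{thm:neg}
Let $\varphi$ be odd and not a polynomial. Let $w(k)>0$ satisfy $k^\alpha w(k)\to\infty$ for every $\alpha>0$. There exist a stationary Gaussian sequence $\G$ and $\sigma>0$ such that:
\begin{itemize}
\item[(i)] $|\rho(k)|\le w(k)$ for $k\ge1$, and $\G$ has a spectral density that is bounded below; in particular, $\G$ is mixing and non-deterministic;
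\item[(ii)] $\sum_{|k|\le m}\E[\varphi(G_0)\varphi(G_k)]\to\sigma^2$ as $m\to\infty$, and $\sigma_n^2/n\to\sigma^2$;
\item[(iii)] the f.d.d.\ of $V_n$ converge to those of $\sigma W$;
\item[(iv)] $\sup_t|V_n(t)|$ is not bounded in probability, so $(V_n)$ is not tight in $\DD$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:neg} applies to $\operatorname{sign}x$, $\sin x$ and $\tanh x$, so neither boundedness nor smoothness helps. The two theorems together answer our question.

\begin{corollary}\label{cor:dich}
The CLT for $S_n/\sqrt n$ implies the BMD principle for every stationary Gaussian sequence if and only if $\varphi$ is a polynomial or is not odd.
\end{corollary}

For even ranks we also obtain the converse of Theorem \ref{thm:known}.

\begin{corollary}\label{cor:even}
If $S_n/\sqrt n$ is bounded in probability, then $\rho\in\ell^D(\Z)$ for every even $D$ with $a_D\neq0$. In particular, when $d$ is even, the BMD principle holds if and only if $\rho\in\ell^d(\Z)$.
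\end{corollary}

\subsection{Applications to slowly decaying covariances}

Theorem \ref{thm:pos} rests on a tightness result that is not tied to the scale $\sqrt n$ or to Gaussian limits. Recall that a sequence in $\DD$ is \emph{$C$-tight} if it is tight and all its limit points have continuous paths. We call $b_n>0$ a \emph{normalization} if, for some $C,\alpha>0$,
\begin{equation}\label{eq:norm}
b_m\le C(m/n)^\alpha\, b_n\qquad(1\le m\le n).
\end{equation}
By Potter's bounds, every regularly varying sequence of positive index qualifies. Set
\[
\Lambda_D(n)=\sum_{i,j=1}^n|\rho(i-j)|^D.
\]

\begin{theorem}[\textsf{Automatic tightness}]\label{thm:tight}
{\rm(i)} For every $\varphi$ and every $\G$,
\[
\E\max_{m\le n}S_m^2\le C_d\|\varphi\|_2^2\,\Lambda_d(n),
\]
and the processes $S_{\lfloor n\cdot\rfloor}/\sqrt{\Lambda_d(n)}$ are $C$-tight. If $d$ is even, then $\E\max_{m\le n}S_m^2\le C_\varphi\sigma_n^2$, and the processes $S_{\lfloor n\cdot\rfloor}/\sigma_n$ are $C$-tight.

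{\rm(ii)} Let $(\varphi,\G)$ be admissible and let $(b_n)$ be a normalization. The following are equivalent:
\begin{itemize}
\item[(a)] $S_n/b_n$ is bounded in probability;
\item[(b)] $\sigma_n=O(b_n)$;
\item[(c)] the processes $S_{\lfloor n\cdot\rfloor}/b_n$ are $C$-tight.
\end{itemize}
In that case $\max_{m\le n}S_m^2/b_n^2$ is uniformly integrable.
\end{theorem}

Thus, for admissible pairs, every central or non-central f.d.d.\ limit theorem with a normalization \eqref{eq:norm} is a functional limit theorem. Part (i) gives tightness at scale $\sqrt{n\ell(n)}$ whenever $\ell(n)=\sum_{|k|\le n}|\rho(k)|^d$, for any $\varphi$. This covers the whole critical regime in which $\ell$ is slowly varying, of which the fractional noise in \cite[Theorem 1.8]{MPZ26} is one case.

For odd functions, the BMD principle can hold even though no power of $\rho$ is summable.

\begin{theorem}\label{thm:alt}
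If $\rho(k)\to0$ and $\sum_k|\rho(k)+\rho(k+1)|<\infty$, then the BMD principle holds for every odd $\varphi\in L^2(\gamma)$.
\end{theorem}

An example is $\rho(k)=(-1)^k/\log(e+|k|)$, which is a covariance by P\'olya's criterion. For odd non-polynomial $\varphi$, both behaviors therefore occur outside (A3). We do not characterize the individual sequences that are good for such a function.

\begin{remark}[\textsf{Methods and earlier ideas}]
The positive results use the maximal inequality of \cite{MZ26}, recalled in Theorem \ref{thm:MZ}, and the Hermite truncation scheme of that paper. We make the dependence on the covariance linear. A single even Hermite coefficient then controls the entire Hermite tail, in the supremum norm. The positivity of even chaoses was used to prove CLTs for non-odd functions by Maini and Nourdin \cite{MN24}. The proof of Theorem \ref{thm:alt} uses the decimation and smoothing argument of \cite{MPZ26}.

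Rare high excursions also drive the counterexamples of \cite{VS00,GV14}, where the summand is built for the purpose. In Theorem \ref{thm:neg} the summand is prescribed, and the excursions must come from the covariance. We add to $\G$ faint oscillations whose first odd resonance occurs in a chaos of high order $q$; for limit theorems with oscillating Gaussian components, see \cite{Ros81}. In that chaos we place about $q/3$ time scales. Each contributes to the variance essentially only at its own scale, whereas their probabilities of producing an excursion add up. The excursions outweigh the variance by a factor of order $\sqrt q/\log q$.
\end{remark}

\noindent$\bullet$ \textbf{Organization of the paper.}
Section \ref{sec:prelim} contains facts on Wiener chaos, a tightness criterion, and the construction of the excursions. The results stated above are proved in Section \ref{sec:proofs}.

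\section{Preliminaries}\label{sec:prelim}

\noindent$\bullet$ \textbf{Notations.}
We write $S_m(f,\G)=\sum_{k=1}^mf(G_k)$ and drop an argument when it is $\varphi$ or the ambient sequence. We put $\varphi_Q=\sum_{q\le Q}a_qh_q$ and
\[
\Phi(x)=\sum_qa_q^2x^q,\qquad x\in[-1,1].
\]
For a sequence $x$ on $\Z$, let $[x]=\sup_{m\ge0}\big|\sum_{|k|\le m}x(k)\big|$. A centered stationary sequence $(U_k)$ with covariance $c$ satisfies
\begin{equation}\label{eq:fejer}
\Big\|\sum_{k=1}^nU_k\Big\|_2^2=\sum_{m=0}^{n-1}\sum_{|k|\le m}c(k)\le n\,[c].
\end{equation}
For two sequences on one probability space, set
\[
\dd(\G,\G')=\sup_{m\ge1}m^{-1/2}\|S_m(\G)-S_m(\G')\|_2.
\]
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Basic Gaussian analysis}

We use the following facts from \cite{NP12}. If $X,X'$ are jointly Gaussian and standard, then
\[
\E[h_p(X)h_q(X')]=\mathbf 1_{p=q}\,\E[XX']^q,\qquad \E[\varphi(X)\varphi(X')]=\Phi(\E[XX']).
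\]
If $X,X'$ are also independent and $0\le\eps\le1$, Mehler's formula gives
\begin{equation}\label{eq:mehler}
\E\big[\varphi(\sqrt{1-\eps^2}X'+\eps X)\,\big|\,X\big]=\sum_qa_q\eps^qh_q(X).
\end{equation}
A Gaussian polynomial $F$ of degree at most $Q$ satisfies the hypercontractive bound
\begin{equation}\label{eq:hyper}
\|F\|_p\le(p-1)^{Q/2}\|F\|_2,\qquad p\ge2.
\end{equation}

Let $I_q(f)$ be the multiple Wiener integral of a symmetric kernel $f\in\mathfrak H^{\otimes q}$; our kernels involve only finitely many directions of the Hilbert space $\mathfrak H$. For $1\le r<q$, let $\|f\|_{(r)}$ be the norm of $f$ as an operator from $\mathfrak H^{\otimes r}$ to $\mathfrak H^{\otimes(q-r)}$. The contractions of $f$ satisfy
\begin{equation}\label{eq:contr}
\|f\otimes_rf\|\le\|f\|_{(r)}\|f\|.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $F_n=\sum_{q=1}^QI_q(f_{n,q})$, and suppose that $\limsup_n\|F_n\|_p\le C\sqrt p$ for all $p\ge2$. Then $\|f_{n,q}\|_{(r)}\to0$ for all $1\le r<q\le Q$.
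\end{lemma}

\begin{proof}
The Ornstein--Uhlenbeck semigroup contracts $L^p$, and $P_\tau F_n=\sum_qe^{-q\tau}I_q(f_{n,q})$. Taking $\tau=1,\dots,Q$ and inverting a Vandermonde matrix gives $\|I_q(f_{n,q})\|_p\le C_Q\|F_n\|_p$, with $C_Q$ independent of $p$.

View $I_q(f)$ as a polynomial in a standard Gaussian vector. If $g_1,\dots,g_q$ are independent copies of that vector, polarization gives
\[
\langle f,g_1\otimes\dots\otimes g_q\rangle=\frac{q^{q/2}}{2^q\,q!}\sum_{e\in\{\pm1\}^q}e_1\cdots e_q\;I_q(f)\Big(\frac{e_1g_1+\dots+e_qg_q}{\sqrt q}\Big).
\]
So the left side has $L^p$ norm at most $C_q\|I_q(f)\|_p$. By Lata\l a's lower bound \cite[Theorem 1]{Lat06}, applied to a partition into two blocks, this norm is at least $c_q\,p\,\|f\|_{(r)}$ for all $p\ge2$. Hence $\limsup_n\|f_{n,q}\|_{(r)}\le C'/\sqrt p$, and we let $p\to\infty$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\G^{(j)}$ be stationary Gaussian sequences with standard marginals and covariances $\rho_j\in\ell^1(\Z)$. If $\dd(\G,\G^{(j)})\to0$, then $\tau_j^2=\sum_k\Phi(\rho_j(k))$ converges to some $\sigma^2$, we have $\sigma_n^2/n\to\sigma^2$, and the f.d.d.\ of $V_n$ converge to those of $\sigma W$.
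\end{lemma}

\begin{proof}
The upper and lower limits of $\sigma_n/\sqrt n$ are within $\dd(\G,\G^{(j)})$ of $\tau_j$. This proves the first two claims. The third follows from the Breuer--Major theorem for $\G^{(j)}$ and \cite[Theorem 3.2]{Bill99}.
\end{proof}

\subsection{A maximal inequality and a tightness criterion}

\begin{theorem}[{\cite[Theorem 1.1]{MZ26}}]\label{thm:MZ}
Let $X_1,\dots,X_n$ be jointly Gaussian and standard, with $\max_i\sum_j|\E[X_iX_j]|^D\le K$. If $f\in L^2(\gamma)$ has Hermite rank at least $D\ge1$, then
\[
\E\max_{m\le n}\Big|\sum_{k\le m}f(X_k)\Big|^2\le C_{D,K}\,n\|f\|_2^2.
\]
\end{theorem}

We use this only for $K=2$. The switching argument in the next proof is classical in graph theory \cite{Lov66}.

\begin{proposition}\label{prop:max}
For every $\G$ and every $f\in L^2(\gamma)$ of Hermite rank at least $D\ge1$,
\[
\E\max_{m\le n}S_m(f)^2\le C_D\|f\|_2^2\,\Lambda_D(n).
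\]
\end{proposition}

\begin{proof}
Put $K=2\Lambda_D(n)/n\ge2$ and $r=\lceil K\rceil$. Cut $\{1,\dots,n\}$ into two intervals of length at most $\lceil n/2\rceil$. Since $\Lambda_D(n)=\sum_{|k|<n}(n-|k|)|\rho(k)|^D$, in each interval the matrix $|\rho(i-j)|^D$ has row sums at most $K$.

Partition each interval into $r$ possibly empty classes so as to minimize the sum of $|\rho(i-j)|^D$ over pairs $i\ne j$ lying in the same class. For a given $i$, some class $I$ satisfies $\sum_{j\in I\setminus\{i\}}|\rho(i-j)|^D\le K/r\le1$. By minimality this holds for the class of $i$, since otherwise we could move $i$. Each of the $2r$ classes therefore satisfies the hypothesis of Theorem \ref{thm:MZ} with constant $2$.

Every $S_m(f)$ is a sum of partial sums along the classes. Hence
\[
\Big\|\max_{m\le n}|S_m(f)|\Big\|_2\le C\|f\|_2\sum_I\sqrt{|I|}\le C\|f\|_2\sqrt{2rn},
\]
and $rn\le4\Lambda_D(n)$.
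\end{proof}

\begin{lemma}\label{lem:tight}
Let $(b_n)$ be a normalization with $\sigma_n=O(b_n)$. Suppose that $\varphi$ is a polynomial, or that $\Lambda_D(n)=O(b_n^2)$ for some $D$. Then the processes $X_n=S_{\lfloor n\cdot\rfloor}/b_n$ are $C$-tight, and $\sup_t|X_n(t)|^2$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $X_n^Q=S_{\lfloor n\cdot\rfloor}(\varphi_Q)/b_n$. Then
\begin{equation}\label{eq:tail}
\lim_{Q\to\infty}\sup_n\big\|\sup_t|X_n(t)-X_n^Q(t)|\big\|_2=0.
\end{equation}
This is trivial for a polynomial. Otherwise it follows from Proposition \ref{prop:max}, applied to $\varphi-\varphi_Q$ with $Q\ge D$.

We may assume $\alpha\le1$ in \eqref{eq:norm}. By \eqref{eq:hyper} and the orthogonality of the chaoses, for $m\le n$,
\[
\|S_m(\varphi_Q)\|_p\le(p-1)^{Q/2}\sigma_m\le C_{p,Q}(m/n)^\alpha b_n.
\]
By stationarity, the polygonal interpolation $\widetilde X_n^Q$ of $X_n^Q$ satisfies
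\[
\|\widetilde X_n^Q(t)-\widetilde X_n^Q(t')\|_p\le C_{p,Q}|t-t'|^\alpha\qquad(t,t'\in[0,1],\ p\ge2).
\]
Kolmogorov's criterion shows that its H\"older norm of order $\alpha/2$ is bounded in $L^4$, uniformly in $n$. Thus $\sup_t|X_n^Q(t)|$ is bounded in $L^4$, and the uniform modulus of continuity of $X_n^Q$ at scale $\delta$ has $L^4$ norm at most $C_Q(\delta+1/n)^{\alpha/2}$. Together with \eqref{eq:tail}, this gives both claims.
\end{proof}

\subsection{A chaos process with rare excursions}\label{sec:spike}

In this subsection $q$ is a large odd integer, and $c,C$ are absolute constants. Put
\[
s=q-1,\qquad\beta=\sqrt{2\log s},\qquad\eta=\frac1{100\beta},\qquad L=\frac\eta6\sqrt{\frac{s^s}{s!}}.
\]
By Stirling's formula,
\begin{equation}\label{eq:L}
L^2\ge\frac{c\,e^s}{\sqrt s\,\log s}.
\end{equation}
Let $\zeta=(\zeta_1+i\zeta_2)/\sqrt2$, where $\zeta_1,\zeta_2$ are independent real centered stationary Gaussian processes on $\R$ with covariance $R(u)=e^{-u^2/(2q)}$. Their paths are smooth. Let $\chi$ be an independent copy of $\zeta$, and define
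\[
\Xi(t)=\frac{e^{i\beta t}\,\zeta(t)^s\,\chi(t)}{\sqrt{s!}}.
\]
This process is stationary and symmetric, and
\[
\E[\Xi(u)\overline{\Xi(0)}]=e^{i\beta u-u^2/2},\qquad\E[\Xi(u)\Xi(0)]=0.
\]

\begin{lemma}\label{lem:spike}
For every integer $T$ with $1\le T\le e^{s/3}$,
\[
\PP\Big(\sup_{0\le t\le T}\Big|\Re\int_0^t\Xi(u)\,du\Big|>L\Big)\ge c\,Te^{-s}.
\]
\end{lemma}

\begin{proof}
For $l=0,\dots,T-1$, the process $\nu_l(u)=\zeta(l+u)-R(u)\zeta(l)$ is independent of $\zeta(l)$. It satisfies $\nu_l(0)=0$ and $\E|\nu_l'(u)|^2=1/q-R'(u)^2\le1/q$. Hence $\E\sup_{0\le u\le\eta}|\nu_l(u)|\le\eta/\sqrt q$. As $|\zeta(l)|^2$ is a standard exponential variable, the event
\[
E_l=\Big\{|\zeta(l)|^2\ge s,\ \sup_{0\le u\le\eta}|\nu_l(u)|\le4\eta/\sqrt q\Big\}
\]
has probability between $\frac34e^{-s}$ and $e^{-s}$.

Let $l\ne l'$ and $r=R(l-l')$. Then $|\zeta(l)|^2+|\zeta(l')|^2$ has the law of $(1+r)\mathcal E_1+(1-r)\mathcal E_2$, with independent standard exponential variables $\mathcal E_1,\mathcal E_2$. For $a>b>0$, conditioning on $\mathcal E_2$ gives
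\[
\PP(a\mathcal E_1+b\mathcal E_2\ge x)\le\frac a{a-b}\,e^{-x/a}.
\]
If $r<1/2$, we take $(a,b)=(3/2,1)$ and get $\PP(E_l\cap E_{l'})\le3e^{-4s/3}$. If $r\ge1/2$, then $1-r\ge(l-l')^2/(4q)$, and
\[
\PP(E_l\cap E_{l'})\le\tfrac32e^{-2s/(1+r)}\le\tfrac32e^{-s}e^{-s(1-r)/2}\le\tfrac32e^{-s}e^{-(l-l')^2/12}.
\]
Since $T\le e^{s/3}$, it follows that $\sum_{l,l'}\PP(E_l\cap E_{l'})\le CTe^{-s}$. The second moment method gives $\PP(\bigcup_lE_l)\ge cTe^{-s}$.

Now condition on $\zeta$, and suppose that some $E_l$ occurs. For $0\le u\le\eta$,
\[
\Big|\frac{\zeta(l+u)}{\zeta(l)}-1\Big|\le\frac{\eta^2}{2q}+\frac{4\eta}{\sqrt{qs}}\le\frac{5\eta}s.
\]
By the choice of $\eta$, the number $e^{i\beta u}(\zeta(l+u)/\zeta(l))^sR(u)$ is therefore within $1/2$ of $1$. The integral $I=\int_l^{l+\eta}\Xi(u)\,du$ is conditionally a circular complex Gaussian variable, and
\[
\E[|I|^2\mid\zeta]^{1/2}\ge\big|\E[I\,\overline{\chi(l)}\mid\zeta]\big|\ge\frac\eta2\,\frac{|\zeta(l)|^s}{\sqrt{s!}}\ge3L.
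\]
So $\Re I$ has conditional standard deviation greater than $2L$, and $|\Re I|>2L$ with conditional probability at least $0.3$. In that case the supremum in the statement exceeds $L$.
\end{proof}

We now superpose many time scales. Let $J=\lfloor s/3\rfloor$ and $N_j=\lceil e^s2^{-j}/J\rceil$ for $1\le j\le J$. Then
\begin{equation}\label{eq:Nj}
2^j\le e^{s/3},\qquad e^s/J\le2^jN_j\le2e^s/J.
\end{equation}
Let $(\omega_\iota)_{\iota\in\mathcal I}$ be a finite list in which $2^j$ appears $N_j$ times. Take independent copies $(\zeta_\iota,\chi_\iota,\Xi_\iota)$ of $(\zeta,\chi,\Xi)$, and set
\[
\Theta(t)=\frac1L\sum_{\iota\in\mathcal I}\omega_\iota\Xi_\iota(\omega_\iota t),\qquad X(t)=\Re\int_0^t\Theta(u)\,du,\qquad\Gamma(u)=\E[\Theta(u)\overline{\Theta(0)}].
\]

\begin{proposition}\label{prop:spike}
There is an absolute constant $c_0>0$ such that, for all large odd $q$,
\[
\PP\Big(\sup_{0\le t\le1}|X(t)|>1\Big)\ge c_0\qquad\text{and}\qquad\sup_{t>0}\Big|\int_{-t}^t\Gamma(u)\,du\Big|\le\frac{C\log q}{\sqrt q}.
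\]
\end{proposition}

\begin{proof}
The process $X$ is the sum of the independent symmetric processes $X_\iota(t)=L^{-1}\Re\int_0^{\omega_\iota t}\Xi_\iota(u)\,du$. Write $\|\cdot\|$ for the supremum norm on $[0,1]$. Lemma \ref{lem:spike} and \eqref{eq:Nj} give
\[
\sum_\iota\PP(\|X_\iota\|>1)\ge ce^{-s}\sum_j2^jN_j\ge c.
\]
By L\'evy's inequality \cite[Proposition 2.3]{LT91},
\[
2\,\PP(\|X\|>1)\ge\PP\big(\max_\iota\|X_\iota\|>1\big)\ge1-e^{-c}.
\]

For the second claim, write
\[
\int_{-t}^t\Gamma(u)\,du=\frac1{L^2}\sum_{j=1}^J2^jN_j\,\psi(2^jt),\qquad\psi(x)=\int_{-x}^x\cos(\beta u)e^{-u^2/2}\,du.
\]
We have $|\psi(x)|\le2x$. Since $\psi(\infty)=\sqrt{2\pi}e^{-\beta^2/2}=\sqrt{2\pi}/s$, we also have $|\psi(x)|\le\sqrt{2\pi}/s+2/x$. Using the first bound when $2^jt\le1$ and the second otherwise, we get $\sum_{j\le J}|\psi(2^jt)|\le9$. The integral is thus at most $18e^s/(JL^2)$ in absolute value, and \eqref{eq:L} completes the proof.
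\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tight} and Corollary \ref{cor:even}}

We start from the identity
\begin{equation}\label{eq:var}
\sigma_n^2=\sum_qa_q^2\sum_{i,j=1}^n\rho(i-j)^q.
\end{equation}
Each inner sum is a variance, hence is nonnegative.

\smallskip
\emph{Part (i).} The inequality is Proposition \ref{prop:max}. The sequence $\Lambda_d(n)/n$ is nondecreasing, so $\sqrt{\Lambda_d(n)}$ is a normalization with $\alpha=1/2$. Also $\sigma_n^2\le\|\varphi\|_2^2\Lambda_d(n)$, so Lemma \ref{lem:tight} applies. If $d$ is even, then $\sigma_n^2\ge a_d^2\Lambda_d(n)$ by \eqref{eq:var}, and the remaining claims follow.

\smallskip
\emph{Part (ii).} We claim that if $(\varphi,\G)$ is admissible and $\varphi$ is not a polynomial, then for some $D$ with $a_D\ne0$,
\begin{equation}\label{eq:dom}
\Lambda_D(n)\le3a_D^{-2}\sigma_n^2\qquad(n\ge1).
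\end{equation}
Under (A1), any even $D$ with $a_D\neq0$ works, by \eqref{eq:var}. Under (A4), take $D=d$. Under (A3), we have $|\rho(k)|<1$ for $k\ne0$, since otherwise $|\rho|=1$ on all multiples of $k$. So $\sum_{k\ne0}|\rho(k)|^D\le1/2$ for all large $D$, and we choose such a $D$ with $a_D\ne0$. Then $\sigma_n^2\ge a_D^2n/2$ and $\Lambda_D(n)\le3n/2$. This proves \eqref{eq:dom}.

By \eqref{eq:dom} and Lemma \ref{lem:tight}, (b) implies (c) and the uniform integrability. Clearly (c) implies (a).

Assume (a). There is $Q$ such that $\|S_n(\varphi-\varphi_Q)\|_2\le\sigma_n/4$ for all $n$. This is trivial for a polynomial. Otherwise it follows from \eqref{eq:dom}, because $\|S_n(\varphi-\varphi_Q)\|_2^2\le\|\varphi-\varphi_Q\|_2^2\Lambda_D(n)$ for $Q\ge D$. Let $A_n=\{|S_n|>\sigma_n/2\}$. By H\"older's inequality and \eqref{eq:hyper},
\[
\sigma_n\le\frac{\sigma_n}2+\frac{\sigma_n}4+\|S_n(\varphi_Q)\mathbf 1_{A_n}\|_2\le\frac{3\sigma_n}4+3^{Q/2}\sigma_n\,\PP(A_n)^{1/4}.
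\]
Hence $\PP(A_n)\ge c>0$ whenever $\sigma_n>0$. Together with (a), this forces $\sigma_n=O(b_n)$, which is (b). \qed

\begin{proof}[Proof of Corollary \ref{cor:even}]
If $D$ is even and $a_D\ne0$, then (A1) holds. Theorem \ref{thm:tight}(ii) and \eqref{eq:var} give $a_D^2\Lambda_D(n)\le\sigma_n^2=O(n)$. Since $\Lambda_D(n)/n$ increases to $\sum_k|\rho(k)|^D$, we get $\rho\in\ell^D(\Z)$. The last assertion now follows from Theorem \ref{thm:known}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

By Theorem \ref{thm:tight}(ii), $(V_n)$ is $C$-tight and $\sup_t|V_n(t)|^2$ is uniformly integrable. In particular $\sigma_n^2/n\to\sigma^2$. By stationarity and polarization,
\begin{equation}\label{eq:cov}
\E[V_n(t)V_n(t')]\to\sigma^2\min(t,t').
\end{equation}
It remains to show that the f.d.d.\ are asymptotically Gaussian.

If $\varphi$ is a polynomial, let $D$ exceed its degree. Otherwise take $D$ from \eqref{eq:dom}; then $\Lambda_D(n)=O(n)$, so $\rho\in\ell^D(\Z)$. Fix $Q\ge D$ and write
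\[
\frac{S_n}{\sqrt n}=F_n+F_n',\qquad F_n=\frac{S_n(\varphi_Q)}{\sqrt n}=\sum_{q\le Q}I_q(f_{n,q}).
\]
The variables $F_n'$ have a centered Gaussian limit: either they vanish, or the Breuer--Major theorem applies.

Let $(F,F')$ be a subsequential limit in law of $(F_n,F_n')$. Both $F'$ and $F+F'$ are Gaussian, with laws that do not depend on the subsequence. Hence $\|F\|_p\le C\sqrt p$ for all $p\ge2$. By \eqref{eq:hyper}, $(F_n)$ is bounded in every $L^p$, so its moments converge along the subsequence. Therefore $\limsup_n\|F_n\|_p\le C\sqrt p$. Since $Q$ is arbitrary, Lemma \ref{lem:poly} yields
\begin{equation}\label{eq:op}
\|f_{n,q}\|_{(r)}\to0\qquad\text{for all }1\le r<q.
\end{equation}

Consider a finite sum $\sum_i\lambda_iV_n(t_i)$ with $t_i\in(0,1]$. Its $q$-th kernel is
\[
\sum_i\lambda_i\sqrt{\lfloor nt_i\rfloor/n}\;f_{\lfloor nt_i\rfloor,q}.
\]
These kernels are bounded, and their contractions tend to zero by \eqref{eq:op} and \eqref{eq:contr}. By \eqref{eq:tail}, the chaoses of order greater than $Q$ contribute little to the $L^2$ norm, uniformly in $n$, when $Q$ is large. Every subsequence has a further subsequence along which the variance of each chaos converges.

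Along such a subsequence, these are the hypotheses of the chaotic CLT \cite[Theorem 6.3.1]{NP12}. It gives convergence to a centered Gaussian law whose variance is the limit of the variances, and \eqref{eq:cov} identifies this limit. So the f.d.d.\ of $V_n$ converge to those of $\sigma W$. \qed

\subsection{Proof of Theorem \ref{thm:neg}}

Throughout this subsection, $\varphi$ is odd and not a polynomial. The construction iterates the following perturbation.

\begin{lemma}\label{lem:pert}
Let $\G$ have covariance $\rho\in\ell^1(\Z)$, and let $\delta\in(0,1)$ and $N\ge1$. There exist $\eps\in(0,\delta)$, an integer $M\ge N$, and a stationary Gaussian sequence $\mathbf Y$ with the following properties. The sequence $\mathbf Y$ is independent of $\G$ and has standard marginals and covariance $r\in\ell^1(\Z)$. The sequence $\G'=\sqrt{1-\eps^2}\,\G+\eps\mathbf Y$, with covariance $\rho'$, satisfies:
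\begin{itemize}
\item[(a)] $\dd(\G,\G')\le\delta$ and $[\Phi(\rho')-\Phi(\rho)]\le\delta$;
\item[(b)] $\eps^2|r(k)|\le\delta w(k)$ for all $k\ge1$;
\item[(c)] $\PP\big(\max_{m\le M}|S_m(\G')|\ge N\sqrt M\big)\ge c_0/4$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:max} with $D=1$, there is $A\ge4N$ such that
\begin{equation}\label{eq:A}
\PP\Big(\max_{m\le M}|S_m(\G)|>\tfrac A4\sqrt M\Big)\le\frac{c_0}4\qquad\text{for all }M.
\end{equation}
Infinitely many $a_q$ are nonzero. By Proposition \ref{prop:spike}, we can choose an odd $q$ with $a_q\ne0$ so large that
\begin{equation}\label{eq:q}
A^2\sup_{t>0}\Big|\int_{-t}^t\Gamma(u)\,du\Big|\le\frac{\delta^2}4.
\end{equation}
Take the processes of Section \ref{sec:spike} independent of $\G$. Choose real numbers $(\theta_\iota)_{\iota\in\mathcal I}$ that, together with $2\pi$, are linearly independent over $\mathbb Q$. These objects are now fixed, and constants may depend on them. We shall let $M\to\infty$.

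\smallskip
\emph{Step 1: definition of $\mathbf Y$.} Put
\[
u_{\iota,k}=e^{ik\theta_\iota}\zeta_\iota(\omega_\iota k/M),\qquad v_{\iota,k}=e^{-iks\theta_\iota}e^{i\beta\omega_\iota k/M}\chi_\iota(\omega_\iota k/M),
\]
and
\[
Y_k=\lambda\sum_\iota\big(u_{\iota,k}+\bar u_{\iota,k}+\omega_\iota v_{\iota,k}+\omega_\iota\bar v_{\iota,k}\big),\qquad\lambda^{-2}=2\sum_\iota(1+\omega_\iota^2).
\]
The sequences $u_\iota,v_\iota$ are independent stationary circular Gaussian sequences. So $\mathbf Y$ is a real stationary Gaussian sequence with standard marginals. Since $\omega_\iota\ge1$,
\begin{equation}\label{eq:r}
|r(k)|\le e^{-k^2/(2qM^2)}.
\end{equation}
Put $\kappa=2\sqrt q\,\lambda^qL$, which does not depend on $M$, and define $\eps=\eps(M)$ by
\begin{equation}\label{eq:eps}
|a_q|\,\kappa\,\eps^q=A/\sqrt M.
\end{equation}
Then $\eps\to0$. By \eqref{eq:r},
\[
\eps^2|r(k)|\le C\max(M,k)^{-1/q}\le CM^{-1/(2q)}k^{-1/(2q)}\qquad(k\ge1).
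\]
As $\inf_kk^{1/(2q)}w(k)>0$, property (b) holds for large $M$.

\smallskip
\emph{Step 2: the terms involving $\G$.} By \eqref{eq:mehler},
\[
B_k:=\E[\varphi(G_k')\mid\mathbf Y]=\sum_pa_p\eps^ph_p(Y_k).
\]
This sequence has covariance $\Phi(\eps^2r)$. Put $U_k=\varphi(G_k')-B_k-\varphi(G_k)$ and
\[
\Delta=\Phi(\rho')-\Phi(\eps^2r)-\Phi(\rho),\qquad\Delta'=\Phi(\rho)-\Phi(\sqrt{1-\eps^2}\,\rho).
\]
Since $\mathbf Y$ is independent of $\G$, the covariance of $(U_k)$ is $\Delta+2\Delta'$.

Recall that $\rho'=(1-\eps^2)\rho+\eps^2r$. The function $\Phi$ is continuous on $[-1,1]$ and vanishes at $0$, so $\Delta(k)$ and $\Delta'(k)$ tend to $0$ for each $k$. It is also Lipschitz on $[-1/2,1/2]$. Hence $|\Delta(k)|+|\Delta'(k)|\le C|\rho(k)|$ whenever $|\rho(k)|\le1/4$ and $\eps\le1/2$. By dominated convergence,
\begin{equation}\label{eq:U}
\|\Delta\|_{\ell^1}+\|\Delta'\|_{\ell^1}\to0.
\end{equation}

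\smallskip
\emph{Step 3: resonances.} Only odd orders $p$ occur in $B_k$. By \eqref{eq:r} and \eqref{eq:eps}, the orders $p>q$ together have a covariance of $\ell^1$ norm at most $C\eps^{2q+2}M\le C\eps^2$.

For $p\le q$, the polynomial $H_p(Y_k)$ is the $p$-th Wick power of $Y_k$. Expand it by multilinearity into finitely many Wick monomials \cite[Chapter 3]{Jan97},
\[
{:}\prod_\iota u_{\iota,k}^{\,m_\iota}\,\bar u_{\iota,k}^{\,m'_\iota}\,v_{\iota,k}^{\,n_\iota}\,\bar v_{\iota,k}^{\,n'_\iota}{:}\,,\qquad\sum_\iota(m_\iota+m'_\iota+n_\iota+n'_\iota)=p,
\]
whose coefficients do not depend on $M$. Distinct monomials are orthogonal at all pairs of times. Each monomial has a covariance of the form $e^{ik\vartheta}g(k/M)$. Here $g(t)=Ce^{ibt-ct^2}$, with $b\in\R$ and $c>0$ independent of $M$, and
\[
\vartheta=\sum_\iota\big(m_\iota-m'_\iota-s(n_\iota-n'_\iota)\big)\theta_\iota.
\]
The function $g$ has bounded variation. So if $\vartheta\notin2\pi\Z$, summation by parts shows that the partial sums of this covariance are bounded, uniformly in $M$. The corresponding term of $B_k$ carries a factor $\eps^p$, so its covariance has $[\,\cdot\,]\le C\eps^2$.

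Suppose now that $\vartheta\in2\pi\Z$. Then $m_\iota-m_\iota'=s(n_\iota-n_\iota')$ for every $\iota$. If $n_\iota=n'_\iota$ for all $\iota$, then $p$ is even, which is excluded. So for some $\iota$ we have $|n_\iota-n_\iota'|\ge1$ and $|m_\iota-m'_\iota|\ge s$. This forces $p=q$, and the monomial is $u_{\iota,k}^sv_{\iota,k}$ or its conjugate. These Wick products are ordinary products, by circularity and independence. Their total contribution to $h_q(Y_k)$ is
\[
\frac{q\lambda^q}{\sqrt{q!}}\sum_\iota\omega_\iota\,2\Re\big(u_{\iota,k}^sv_{\iota,k}\big)=\kappa\,\Re\Theta(k/M).
\]

We have shown that $B_k=Z_k+Z_k'$, where
\[
Z_k=\operatorname{sign}(a_q)\,\frac A{\sqrt M}\,\Re\Theta(k/M),
\]
the sequences $Z$ and $Z'$ are orthogonal, and the covariance $c_{Z'}$ of $Z'$ satisfies $[c_{Z'}]\le C\eps^2$.

\smallskip
\emph{Step 4: conclusion.} The covariance of $Z$ is $c_Z(k)=\frac{A^2}{2M}\Re\Gamma(k/M)$. Since $\Gamma$ has bounded variation, uniformly in $m$,
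\[
\frac1M\sum_{|k|\le m}\Gamma(k/M)=\int_{-m/M}^{m/M}\Gamma(u)\,du+O(1/M).
\]
So \eqref{eq:q} gives $[c_Z]\le\delta^2/4$ for large $M$. Moreover,
\[
\Phi(\rho')-\Phi(\rho)=c_Z+c_{Z'}+\Delta,\qquad\varphi(G_k')-\varphi(G_k)=Z_k+Z_k'+U_k.
\]
By \eqref{eq:U}, Step 3 and \eqref{eq:fejer}, property (a) holds for large $M$.

The same bounds and the convergence of Riemann sums show that, for each $t\in[0,1]$,
\[
\frac{S_{\lfloor Mt\rfloor}(\G')-S_{\lfloor Mt\rfloor}(\G)}{\sqrt M}\longrightarrow\operatorname{sign}(a_q)\,A\,X(t)\qquad\text{in probability}.
\]
By Proposition \ref{prop:spike} and the continuity of $X$, there is a finite set $\mathcal T\subset[0,1]$ with $\PP(\max_{\mathcal T}|X|>1)\ge3c_0/4$. Hence, for large $M$,
\[
\PP\Big(\max_{m\le M}|S_m(\G')-S_m(\G)|>\tfrac A2\sqrt M\Big)\ge\frac{c_0}2.
\]
Combining this with \eqref{eq:A} and $A\ge4N$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
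Let $\G^{(0)}$ be i.i.d.\ standard normal, and put $M_0=1$. For $j\ge1$, apply Lemma \ref{lem:pert} to $\G^{(j-1)}$, with $\mathbf Y^{(j)}$ independent of all previous choices and with
\[
\delta_j=2^{-j-1}\min(1,\|\varphi\|_2)/M_{j-1},\qquad N=\max(j,M_{j-1}).
\]
This produces $\eps_j$, $M_j$, and $\G^{(j)}=\sqrt{1-\eps_j^2}\,\G^{(j-1)}+\eps_j\mathbf Y^{(j)}$, whose covariance $\rho_j$ is summable. Since $\sum_j\eps_j\le1/2$, the coordinates of $\G^{(j)}$ converge in $L^2$ to those of
\[
\G=\pi_0\G^{(0)}+\sum_{j\ge1}\pi_j\eps_j\mathbf Y^{(j)},\qquad\pi_j=\prod_{i>j}\sqrt{1-\eps_i^2}.
\]
This is a stationary Gaussian sequence with standard marginals. Its spectral measure is a countable convex combination of absolutely continuous measures, and the white noise has weight $\pi_0^2\ge1/2$. Property (b) gives $|\rho(k)|\le\sum_j\delta_jw(k)\le w(k)$ for $k\ge1$. This proves (i).

By the continuity of $\Phi$, we have $\varphi(G_k^{(j)})\to\varphi(G_k)$ in $L^2$ and $\Phi(\rho_j(k))\to\Phi(\rho(k))$ for each $k$. So property (a) gives
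\begin{equation}\label{eq:close}
\max\big(\dd(\G,\G^{(j)}),\,[\Phi(\rho)-\Phi(\rho_j)]\big)\le\sum_{i>j}\delta_i\le\frac{2^{-j-1}\min(1,\|\varphi\|_2)}{M_j}.
\end{equation}
Lemma \ref{lem:approx} yields (iii) and $\sigma_n^2/n\to\sigma^2$. The bound on $[\Phi(\rho)-\Phi(\rho_j)]$ then gives $\sum_{|k|\le m}\Phi(\rho(k))\to\sigma^2$, which completes (ii). The case $j=0$ of \eqref{eq:close} shows that $\sigma\ge\|\varphi\|_2/2>0$.

Finally, bounding a maximum of squares by their sum, we get from \eqref{eq:close}
\[
\Big\|\max_{m\le M_j}|S_m(\G)-S_m(\G^{(j)})|\Big\|_2\le M_j\,\dd(\G,\G^{(j)})\le2^{-j-1}.
\]
With property (c), this gives $\liminf_j\PP\big(\sup_t|V_{M_j}(t)|\ge j-1\big)\ge c_0/4$, which is (iv).
\end{proof}

Corollary \ref{cor:dich} follows from Theorems \ref{thm:pos} and \ref{thm:neg}.

\subsection{Proof of Theorem \ref{thm:alt}}

Write $\rho(k)=(-1)^ky(k)$. Then $y$ is a covariance that tends to zero, and it belongs to the Banach algebra of sequences with finite norm
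\[
\|x\|_{BV}=\sup_k|x(k)|+\sum_k|x(k+1)-x(k)|.
\]
Pairing consecutive terms gives
\begin{equation}\label{eq:BV}
[(-1)^kx(k)]\le\|x\|_{BV}.
\end{equation}

Let $\mu_N(j)=N^{-1}(1-|j|/N)_+$. This is a probability on $\Z$ whose Fourier transform takes values in $[0,1]$. So $y''_N=y*\mu_N$ and $y'_N=y-y_N''$ are both positive definite. We have $y_N'\in\ell^1(\Z)$, because $\mu_N$ has finite support. We also have $\|y_N''\|_{BV}\to0$: the sequence $y$ tends to zero, its increments are summable with sum zero, and $\mu_N$ is asymptotically translation invariant in $\ell^1$.

\smallskip
\emph{Odd polynomials.} Realize $\G$ as the sum of independent Gaussian sequences with covariances $(-1)^ky'_N(k)$ and $(-1)^ky_N''(k)$. For large $N$, let $\G^{(N)}$ be the first one divided by $\sqrt{y_N'(0)}$. If $\varphi$ is an odd polynomial, then so is $\Phi$. The covariance of $\varphi(G_k)-\varphi(G_k^{(N)})$ is then $(-1)^k$ times
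\[
\Phi(y)-2\Phi\big(y_N'/\sqrt{y_N'(0)}\big)+\Phi\big(y_N'/y_N'(0)\big),
\]
which tends to zero in $\|\cdot\|_{BV}$. By \eqref{eq:BV} and \eqref{eq:fejer}, $\dd(\G,\G^{(N)})\to0$. Lemma \ref{lem:approx} gives the CLT, and Theorem \ref{thm:pos} gives the BMD principle.

\smallskip
\emph{General odd functions.} It suffices to prove that
\begin{equation}\label{eq:oddmax}
\Big\|\max_{m\le n}|S_m(f)|\Big\|_2\le C\sqrt n\,\|f\|_2\qquad\text{for all odd }f\in L^2(\gamma).
\end{equation}
Indeed, the limiting standard deviations for the polynomials $\varphi_Q$ then form a Cauchy sequence, and \cite[Theorem 3.2]{Bill99} applies.

Fix $N$ with $\delta:=y_N'(0)/2>0$. Choose an odd integer $l\ge1$ such that $\sum_{k\ne0}|y_N'(lk)|\le\delta$. By diagonal dominance, $y_N'(lk)-\delta\mathbf 1_{k=0}$ is positive definite, and hence so is $\rho(lk)-\delta\mathbf 1_{k=0}$. Each residue class modulo $l$ of $\G$ therefore has the law of
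\[
G_k^*=\sqrt\delta\,\xi_k+\sqrt{1-\delta}\,Y_k.
\]
Here $(\xi_k)$ is i.i.d.\ standard normal and independent of $(Y_k)$, and $(Y_k)$ has standard marginals and covariance $(-1)^kx(k)$ with $\|x\|_{BV}<\infty$. It is enough to prove \eqref{eq:oddmax} for $\G^*$.

Given $(Y_k)$, the variables $f(G_k^*)-\E[f(G_k^*)\mid\mathbf Y]$ are independent and centered, so Doob's inequality handles their partial sums. By \eqref{eq:mehler},
\[
\E[f(G_k^*)\mid\mathbf Y]=\sum_{q\text{ odd}}\langle f,h_q\rangle(1-\delta)^{q/2}h_q(Y_k).
\]
Fix $p>2$ with $(p-1)(1-\delta)<1$. We have $\|x^q\|_{BV}\le Cq$. So for odd $q$, \eqref{eq:BV}, \eqref{eq:fejer} and \eqref{eq:hyper} give
\[
\|S_m(h_q,\mathbf Y)\|_p\le C(p-1)^{q/2}\sqrt{qm}.
\]
As $p>2$, stationarity and dyadic chaining \cite{Mor76} give the same bound for $\max_{j\le m}|S_j(h_q,\mathbf Y)|$, up to a constant depending on $p$. The series $\sum_q\sqrt q\,((p-1)(1-\delta))^{q/2}$ converges, and \eqref{eq:oddmax} follows. \qed

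\end{document}
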